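\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title{Universal Covers of Ricci Limit Spaces by Counting Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sormani and Wei that every Ricci limit space has a universal cover. Curvature enters only through volume comparison, the Bochner formula and the Lipschitz estimate for the heat flow, all on smooth manifolds. No structure theory of limit spaces is used.
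\end{abstract}

\section{Introduction}

By Gromov's compactness theorem, pointed complete $n$-manifolds with a common lower Ricci bound subconverge to a proper length space \cite{Gr2,BBI}. Under a lower sectional curvature bound the limit is locally contractible, by a theorem of Perelman \cite{Pl}. Under a Ricci bound it need not be, as Menguy's examples show \cite{Me}. Most of what is known about these limits comes from the structure theory of Cheeger and Colding \cite{ChCo1,ChCo2}.

A proper length space can fail to have a universal cover (Definition~\ref{univ}), the standard example being the Hawaiian earring. Sormani and Wei showed that a Ricci bound rules this out, first for bounded diameter \cite{SoWei1} and then in general \cite{SoWei2}. The purpose of this paper is to give an elementary proof of their theorem.

\begin{theo}[Sormani--Wei]\label{main}
Let $(M_i^n,p_i)$ be complete Riemannian manifolds with $\Ric\ge (n-1)H$ which converge to $(Y,p)$ in the pointed Gromov--Hausdorff sense. Then $Y$ has a universal cover.
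\end{theo}

The proof in \cite{SoWei2} introduces relative $\delta$-covers of balls, proves that they are precompact, and constructs measures on their limits. It then applies the Abresch--Gromoll inequality near a regular point of $Y$, supplied by \cite{ChCo2}. Mondino and Wei \cite{MoWei} streamlined this argument and extended it to $\mathrm{RCD}^*(K,N)$ spaces. They still use relative $\delta$-covers, regular points and the excess estimate, together with the local-to-global property of the $\mathrm{RCD}^*$ condition. Wang proved the stronger statement that $Y$ is semi-locally simply connected. His first proof \cite{Wa1} uses a slice theorem \cite{PaWa} which rests on the work of Cheeger, Colding and Naber, and his second \cite{Wa2} starts from \cite{MoWei}. Thus all these proofs depend on a nonsmooth splitting theorem and on the existence of Euclidean tangent cones.

Our proof uses none of these tools. It puts no measure on $Y$ and takes no limit of covers. The idea can be seen on a torus.

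\begin{ex}\label{torus}
Let $M^n$ be the product of circles of lengths $1,\epsilon,\dots,\epsilon^{n-1}$. Unwinding the $j$th circle gives a cover whose sheets are $\epsilon^{j-1}$ apart. So $M$ has covers at $n$ different scales, and each scale uses up one direction in the tangent space.
\end{ex}

In Section~\ref{covers} we show that if $Y$ has no universal cover, then it has covers with arbitrarily many sheets meeting a unit ball. We pull these back to balls in the $M_i$. By volume comparison the sheets of such a cover are close together over every nearby point. In this way a single $M_i$ acquires covers at as many widely separated scales as we like.

In Section~\ref{ricci} we prove that the number of such scales is bounded in terms of $n$ (Theorem~\ref{scales}). Each scale provides a family of almost closed geodesics, and a smoothed distance function which increases along the first part of each of them. The functions from larger scales are nearly affine along most of these geodesics. Since the geodesics almost close up, those functions have small slope along them. Hence, on a definite fraction of the volume, the new gradient stays away from all the earlier ones. The unit ball of a tangent space has room for only boundedly many such vectors.

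Several ingredients have precedents. The use of Spanier's covers, the transfer of covers along Hausdorff approximations, and the packing of lifts adapt steps of \cite{SoWei1,SoWei2}. We prove the versions we need. Integrating an $L^2$ Hessian bound along geodesics is the method of Colding and of Cheeger--Colding \cite{Co,ChCo1}, and distance functions are smoothed by the heat flow in \cite{CoNa}. That functions with controlled Hessian vary little in collapsed directions is also the theme of \cite{HuTa}. Counting separated vectors in one tangent space is how Gromov bounded the number of short generators under a sectional curvature bound \cite{Gr1}. The closest relative of Theorem~\ref{scales} is the Ricci version of Gromov's bound, which Kapovitch and Wilking \cite{KaWi} obtained from Cheeger--Colding theory by repeated blow-ups. What appears to be new is the direct count of scales, and its use in place of a regular point.

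\section{Universal Covers and Close Sheets}\label{covers}

No curvature assumption is used in this section. We write $B(x,r)$ for an open ball and $\bar B(x,r)$ for a closed one. Manifolds and covering spaces are connected.

\subsection{Covers and Their Systoles}

\begin{defn}\label{univ}{\em
A cover $\tilde Y\to Y$ is {\em universal} if it factors, by a continuous map, through every cover of $Y$ \cite[Chapter 2, \S5]{Sp}. It is not required to be simply connected.}
\end{defn}

Let $\pi:\hat Y\to Y$ be a cover of a length space. We give $\hat Y$ the length metric for which $\pi$ preserves the lengths of curves. Lifting curves shows that
\begin{equation}\label{lift}
\pi(B(z,s))=B(\pi(z),s)\qquad\text{for all } z\in\hat Y,\ s>0.
\end{equation}

\begin{defn}{\em
The {\em systole} of the cover at $y\in Y$ is
\[
\rho(y)=\inf\{d(z,z'):\ z,z'\in\pi^{-1}(y),\ z\ne z'\},
\]
with $\inf\emptyset=\infty$. Equivalently, $\rho(y)$ is the infimum of the lengths of the loops at $y$ which have a nonclosed lift.}
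\end{defn}

Since $y$ has an evenly covered neighborhood, $\rho(y)>0$. Conjugating loops by paths gives $\rho(y)\le\rho(y')+2d(y,y')$. So $\rho$ has a positive lower bound on each compact set.

\begin{lem}\label{sheets}
If $0<2s\le\rho(y)$, then $B(y,s)$ is evenly covered, with sheets $B(\hat y,s)$, $\hat y\in\pi^{-1}(y)$. Moreover $d(y,\pi(w))=d(\hat y,w)$ for $w\in B(\hat y,s)$.
\end{lem}

\Pf These balls are disjoint. By (\ref{lift}) they cover $\pi^{-1}(B(y,s))$ and each maps onto $B(y,s)$. Let $w\in B(\hat y,s)$, and take any curve of length less than $s$ from $\pi(w)$ to $y$. Its lift starting at $w$ ends less than $2s$ from $\hat y$, hence at $\hat y$. This gives the equality of distances. By uniqueness of lifts it also shows that the open map $\pi$ is injective on $B(\hat y,s)$.
\qed

\begin{prop}\label{many}
Suppose the length space $Y$ has no universal cover. Then there is a point $x\in Y$ with the following property. For every $m$ there are a cover $\hat Y$ and a lift $\hat x$ of $x$ such that $B(\hat x,1)$ contains $m$ distinct lifts of $x$.
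\end{prop}

\Pf For an open covering $\mathcal U$ of $Y$, let $\pi_1(Y,\mathcal U)$ be the normal subgroup of $\pi_1(Y)$ generated by the loops $\alpha\beta\alpha^{-1}$, where $\beta$ is a loop in a member of $\mathcal U$. Since $Y$ is connected and locally path connected, it has a cover $Y_{\mathcal U}$ whose fundamental group projects onto this subgroup \cite[Chapter 2, \S5]{Sp}.

Suppose each $x$ had a number $r_x>0$ with $\rho(x)\ge 2r_x$ for all covers, and put $\mathcal U=\{B(x,r_x):x\in Y\}$. By Lemma~\ref{sheets}, the loops in $\pi_1(Y,\mathcal U)$ would lift to closed loops in every cover. By the lifting criterion $Y_{\mathcal U}$ would then be universal. So there is a point $x$ at which the infimum of $\rho(x)$ over all covers is zero.

We may therefore choose inductively covers $Y_k$, with systoles $\rho_k$, and loops $c_k$ at $x$ such that
\[
\mathrm{length}(c_k)<\min\{1,\rho_1(x),\dots,\rho_{k-1}(x)\}
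\]
and $c_k$ has a nonclosed lift to $Y_k$, starting at $z_k$, say. Let $\hat Y$ be the component of the fiber product $Y_1\times_Y\dots\times_YY_m$ containing $\hat x=(z_1,\dots,z_m)$. The lifts of $c_1,\dots,c_m$ starting at $\hat x$ end in $B(\hat x,1)$. Their endpoints are distinct, because for $k<l$ the lift of $c_l$ from $z_k$ is closed and that of $c_k$ is not.
\qed

\subsection{Pulling Back Covers}

A cover can be pulled back along a Hausdorff approximation, although such a map need not be continuous. When we speak of a cover of an open ball in a manifold, we regard the ball as a Riemannian manifold in its own right.

\begin{prop}\label{pull}
Let complete manifolds $(M_i,x_i)$ converge to a proper length space $(Y,x)$. Let $\pi:\hat Y\to Y$ be a cover and $\hat x$ a lift of $x$ such that $B(\hat x,1)$ contains $m$ distinct lifts of $x$. Then there is $a>0$ such that, for all large $i$, the ball $B(x_i,10)$ has a cover with $\rho\ge a$ everywhere, in which the unit ball about some lift $\hat x_i$ of $x_i$ contains $m$ distinct lifts of $x_i$.
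\end{prop}

\Pf Choose $a\in(0,1)$ so that the systole of $\hat Y$ is at least $8a$ on $\bar B(x,11)$. Write $U=B(x_i,10)$. Convergence provides numbers $\epsilon_i\to0$ and maps $F=F_i:U\to Y$ such that
\[
F(x_i)=x,\qquad |d(F(u),F(u'))-d_{M_i}(u,u')|<\epsilon_i,
\]
and $B(x,1)$ lies in the open $\epsilon_i$-neighborhood of $F(U)$. Assume $\epsilon_i<a/6$, and consider the set
\[
\hat U=\{(u,z)\in U\times\hat Y:\ F(u)=\pi(z)\}.
\]

Let $(u,z)\in\hat U$ and $W_u=B(u,a)\cap U$. For $u'\in W_u$, the point $F(u')$ has a lift $z'\in B(z,2a)$ by (\ref{lift}), and only one by the choice of $a$. So $\sigma_{u,z}(u')=(u',z')$ defines a section of $\hat U$ over $W_u$. Exchanging the roles of $u$ and $u'$, we see that each point over $W_u$ lies on exactly one of the sections $\sigma_{u,z}$, $z\in\pi^{-1}(F(u))$.

If $\sigma_{u_1,z_1}$ and $\sigma_{u_2,z_2}$ agree at one point, then $d(z_1,z_2)<4a$. At any point of $W_{u_1}\cap W_{u_2}$ their second coordinates are then less than $8a$ apart, and so are equal. Hence $\hat U$ has a topology in which all these sections are homeomorphisms onto open sets, and $\hat U\to U$ evenly covers every $W_u$. Our cover is the component containing $\hat x_i=(x_i,\hat x)$. A loop at $u$ of length less than $a$ stays in $W_u$, so $\rho\ge a$.

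Let $\hat x'$ be one of the $m$ given lifts. Independently of $i$, fix a chain $\hat x=w_0,\dots,w_k=\hat x'$ whose steps are shorter than $a/2$ and have total length less than $1$. Choose $(u_l,z_l)\in\hat U$ with $d(z_l,w_l)<\epsilon_i$, beginning with $(x_i,\hat x)$ and ending with $(x_i,\hat x')$. Both $d_{M_i}(u_l,u_{l+1})$ and $d(z_l,z_{l+1})$ are less than $d(w_l,w_{l+1})+3\epsilon_i<a$. So $\sigma_{u_l,z_l}$ lifts a minimizing geodesic from $u_l$ to $u_{l+1}$ to a curve from $(u_l,z_l)$ to $(u_{l+1},z_{l+1})$. For large $i$ these curves have total length less than $1$. Thus $(x_i,\hat x')\in B(\hat x_i,1)$.
\qed

\section{Covers of Balls with $\Ric\ge-(n-1)$}\label{ricci}

Throughout this section $(M^n,p)$ is complete with $\Ric\ge-(n-1)$, and
\[
U=B(p,10),\qquad D=\bar B(p,1),\qquad V=\vol D,\qquad
\|h\|^2=\frac1V\int_M|h|^2 .
\]
The letter $C$ denotes positive constants which depend only on $n$. We first state the bound on the number of scales.

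\begin{theo}\label{scales}
There are constants $\epsilon=\epsilon(n)\in(0,1/2]$ and $N(n)$ with the following property. Suppose $U$ has covers $\hat U_1,\dots,\hat U_N$ whose systoles satisfy
\[
0<a_j\le\rho_j\le b_j\le1\ \text{ on } D,
\]
where $b_{j+1}\le\epsilon a_j$ for $1\le j<N$. Then $N\le N(n)$.
\end{theo}

By Example~\ref{torus}, $N=n$ can occur. The proof requires three lemmas.

\subsection{Volume Comparison and Smoothing}

Let $y\in D$, and let $q$ be either $y$ or a lift of $y$ to a cover of $U$. Geodesics from $y$ of length less than $9$ stay in $U$, and they lift to the cover. Thus $\exp_q$ is defined up to radius $9$, and every point of $B(q,9)$ is joined to $q$ by a minimizing geodesic.

So Bishop's comparison theorem \cite{BiCr} applies in $B(q,9)$. It says that in polar coordinates $(r,\theta)$ the volume density divided by $\sinh^{n-1}r$ is nonincreasing in $r$ up to the cut locus. In particular we have the Bishop--Gromov inequality
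\begin{equation}\label{BG}
\vol B(q,s)\le C(s/r)^n\vol B(q,r)\qquad(0<r\le s\le8).
\end{equation}
For $z\in B(q,8)$ outside the cut locus, which is a null set, let $c_z$ be the minimizing geodesic from $q$ to $z$, parametrized on $[0,1]$. For $0<t\le1$ the map $z\mapsto c_z(t)$ is injective, and by Bishop's theorem its Jacobian is at least $t^n/C$. Therefore, for Borel functions $h\ge0$ and $s\le8$,
\begin{equation}\label{contract}
\int_{B(q,s)}h(c_z(t))\,dz\le Ct^{-n}\int_{B(q,s)}h .
\end{equation}

\begin{lem}\label{pack}
Let $\hat y$ be a lift of $y\in D$ to a cover of $U$. If $0<r\le s\le2$ and $r\le\rho(y)$, then each fiber of the cover meets $B(\hat y,s)$ in at most $C(s/r)^n$ points.
\end{lem}

\Pf Suppose $B(\hat y,s)$ contains $m$ lifts of a point $w$. Lifting one curve of length less than $s$ from $w$ to $y$, we find $m$ distinct lifts of $y$ in $B(\hat y,2s)$. The balls of radius $r/2$ about them lie in $B(\hat y,3s)$. By Lemma~\ref{sheets} they are disjoint and have the same volume as $B(\hat y,r/2)$. Now apply (\ref{BG}).
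\qed

We use two classical facts of analysis on $M$. First, for bounded Lipschitz $\phi$ the heat semigroup satisfies
\begin{equation}\label{heat}
\mathrm{Lip}(e^{t\Delta}\phi)\le e^{(n-1)t}\,\mathrm{Lip}(\phi);
\end{equation}
see \cite{Ba,ReSt}. Second, for $u$ in the domain of the self-adjoint Laplacian on $L^2(M)$,
\begin{equation}\label{bochner}
\|\Hess u\|^2\le\|\Delta u\|^2+(n-1)\|\nabla u\|^2 .
\end{equation}
For $u\in C_c^\infty(M)$ this is the integrated Bochner formula. It extends to the whole domain because $C_c^\infty(M)$ is a core for $\Delta$ on a complete manifold \cite{St}.

\begin{lem}\label{smooth}
Let $\phi:M\to[-1,1]$ be $1$-Lipschitz and vanish outside $B(p,2)$. For each $\tau\in(0,1]$ there is a smooth function $f$ on $M$ with
\[
|\nabla f|\le1,\qquad \|f-\phi\|\le C\tau,\qquad \|\Hess f\|\le C/\tau .
\]
\end{lem}

\Pf Put $t=\tau^2$, $u=e^{t\Delta}\phi$ and $f=e^{-(n-1)t}u$. Then $|\nabla f|\le1$ by (\ref{heat}). For $\lambda\ge0$ we have $(1-e^{-t\lambda})^2\le t\lambda$ and $\lambda^2e^{-2t\lambda}\le\lambda/t$. So the spectral theorem gives
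\[
\|u-\phi\|\le\tau\|\nabla\phi\|,\qquad
\|\Delta u\|\le\|\nabla\phi\|/\tau,\qquad
\|\nabla u\|\le\|\nabla\phi\| .
\]
Also $\|f-u\|\le(n-1)t\|\phi\|$, and $\|\phi\|,\|\nabla\phi\|\le C$ by (\ref{BG}). Together with (\ref{bochner}) this proves the lemma.
\qed

\subsection{Almost Closed Geodesics}

We now turn a cover into a family of short geodesics in $M$ which almost close up and do not concentrate on sets of small volume. It is convenient to describe the family as one random geodesic, and to write $\E$ for expectation. Fix $\eta=1/25$.

\begin{lem}\label{geod}
Suppose $U$ has a cover $\pi:\hat U\to U$ with $0<a\le\rho\le b\le1$ on $D$. Then there are a function $\phi$ as in Lemma~\ref{smooth} and a random geodesic $\gamma:[0,1]\to B(p,3)$, of random length $L\in[a/2,2b]$, such that
\begin{gather}
d(\gamma(\eta),\gamma(1))\le3\eta L,\label{closed}\\
\phi(\gamma(1/4))-\phi(\gamma(1/8))=L/8,\label{slope}
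\end{gather}
and, for every $t\in[\eta,1]$ and every Borel function $h\ge0$ on $M$,
\begin{equation}\label{spread}
\E\,h(\gamma(t))\le\frac CV\int_{B(p,3)}h\le C\|h\| .
\end{equation}
\end{lem}

\Pf Write $r_y=\rho(y)$. By compactness and Vitali's covering lemma, there is a finite set $S\subset D$ such that the balls $B(y,2r_y)$, $y\in S$, are disjoint and the balls $B(y,6r_y)$ cover $D$. Put
\[
\phi=\min\Bigl\{0,\ \min_{y\in S}\bigl(d(y,\cdot)-r_y\bigr)\Bigr\}.
\]
This function is as in Lemma~\ref{smooth}, and it equals $d(y,\cdot)-r_y$ on $B(y,r_y)$.

For each $y\in S$ choose lifts $\hat y,\hat y'$ with $r_y\le d(\hat y,\hat y')<3r_y/2$, and let
\[
A_y=B(\hat y',\eta r_y)\subset B(\hat y,2r_y).
\]
By Lemma~\ref{sheets} and (\ref{BG}),
\begin{equation}\label{mass}
\sum_{y\in S}\vol A_y=\sum_{y\in S}\vol B(y,\eta r_y)
\ge\frac1C\sum_{y\in S}\vol B(y,6r_y)\ge\frac VC .
\end{equation}
Choose $z$ at random in the disjoint union of the $A_y$, according to normalized volume. If $z\in A_y$, let $\gamma=\pi\circ c_z$, where $c_z$ is the almost surely unique minimizing geodesic from $\hat y$ to $z$. Then $r_y/2<L<2r_y$, and $\gamma$ lies in $B(y,2r_y)\subset B(p,3)$.

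We have $d(y,\gamma(\eta))\le\eta L$ and $d(y,\gamma(1))\le\eta r_y\le2\eta L$, which gives (\ref{closed}). For $t\le1/4$ we have $tL<r_y/2$, so $d(y,\gamma(t))=tL$ by Lemma~\ref{sheets}. This gives (\ref{slope}).

Finally let $t\in[\eta,1]$. By (\ref{contract}), and by Lemma~\ref{pack} with $r=r_y$ and $s=2r_y$,
\[
\int_{A_y}h(\pi(c_z(t)))\,dz\le C\int_{B(\hat y,2r_y)}h\circ\pi
\le C\int_{B(y,2r_y)}h .
\]
Summing over $S$ and using (\ref{mass}) gives the first inequality in (\ref{spread}). The second follows from the Cauchy--Schwarz inequality and (\ref{BG}).
\qed

\subsection{Counting Scales}

\noindent{\bf Proof of Theorem~\ref{scales}:}
Let $\phi_j$ be the function which Lemma~\ref{geod} assigns to $\hat U_j$. Let $f_j$ be its smoothing from Lemma~\ref{smooth} with $\tau=\kappa a_j$. We will choose first $\kappa\in(0,1]$ and then $\epsilon$, both depending only on $n$. Put
\[
G_j=\{q\in B(p,3):\ |\nabla f_j(q)-\nabla f_k(q)|>1/4\ \text{ for all } k<j\}.
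\]
We claim that $\vol G_j\ge V/C$ for every $j$.

Fix $j$ and let $\gamma$ be the random geodesic belonging to $\hat U_j$. Let $T$ be uniformly distributed in $[1/8,1/4]$ and independent of $\gamma$. For $k\le j$ consider the slope of $f_k$ along $\gamma$,
\[
g_k(t)=\langle\nabla f_k(\gamma(t)),\gamma'(t)/L\rangle=(f_k\circ\gamma)'(t)/L\in[-1,1].
\]

{\em The slope of $f_j$ is usually large.}
By (\ref{slope}), (\ref{spread}) and $L\ge a_j/2$,
\[
\E\,g_j(T)=\E\,\frac{f_j(\gamma(1/4))-f_j(\gamma(1/8))}{L/8}
\ge1-\frac C{a_j}\|f_j-\phi_j\|\ge1-C\kappa .
\]
Fix $\kappa$ so that the right side is at least $7/8$. By Markov's inequality applied to $1-g_j(T)\ge0$, we have $g_j(T)>1/2$ with probability at least $3/4$.

\smallskip
{\em The earlier slopes are usually small.}
Let $k<j$. Since $f_k$ is $1$-Lipschitz, (\ref{closed}) shows that the mean of $g_k$ over $[\eta,1]$ is at most $3\eta/(1-\eta)=1/8$. Since $\gamma$ is a geodesic, $|g_k'(t)|\le L\,|\Hess f_k|(\gamma(t))$. Hence $g_k(T)\le1/8+W$ for all $k<j$, where
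\[
W=2b_j\sum_{k<j}\int_\eta^1|\Hess f_k|(\gamma(t))\,dt .
\]
The hypotheses give $b_j\le\epsilon^{j-k}a_k$. So by (\ref{spread}) and Lemma~\ref{smooth},
\[
\E\,W\le C\sum_{k<j}\frac{b_j}{\kappa a_k}\le\frac{2C\epsilon}{\kappa}.
\]
Fix $\epsilon\le1/2$ so that the right side is at most $1/32$. Then $W<1/8$ with probability at least $3/4$.

\smallskip
Thus, with probability at least $1/2$, we have both $g_j(T)>1/2$ and $g_k(T)<1/4$ for all $k<j$. In that event $\gamma(T)\in G_j$, because $\gamma'/L$ is a unit vector. Applying (\ref{spread}) to the indicator function of $G_j$ gives $1/2\le C\vol(G_j)/V$. This proves the claim.

Now fix a point $q$. The vectors $\nabla f_j(q)$, for those $j$ with $q\in G_j$, lie in the closed unit ball of $T_qM$ and are more than $1/4$ apart. The balls of radius $1/8$ about them are disjoint and lie in a ball of radius $9/8$. So $q$ belongs to at most $9^n$ of the sets $G_j$, and
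\[
NV/C\le\sum_{j=1}^N\vol G_j\le9^n\vol B(p,3)\le CV .
\]
This bounds $N$ in terms of $n$.
\qed

\noindent{\bf Proof of Theorem~\ref{main}:}
After rescaling we may assume that $\Ric_{M_i}\ge-(n-1)$. Suppose $Y$ has no universal cover. Take $x$ from Proposition~\ref{many}, and choose $x_i\in M_i$ so that $(M_i,x_i)$ converges to $(Y,x)$.

We claim that for each $b\in(0,1]$ there is $a>0$ such that, for all large $i$, the ball $B(x_i,10)$ has a cover with
\[
a\le\rho\le b\quad\text{on }\bar B(x_i,1).
\]
Choose $m>C(2/b)^n$, where $C$ is the constant of Lemma~\ref{pack}. Propositions~\ref{many} and~\ref{pull} give $a>0$ and, for all large $i$, a cover with $\rho\ge a$ in which $B(\hat x_i,1)$ contains $m$ points of one fiber. Each $y\in\bar B(x_i,1)$ has a lift $\hat y$ with $B(\hat x_i,1)\subset B(\hat y,2)$. If $\rho(y)\ge b$, this contradicts Lemma~\ref{pack} with $r=b$ and $s=2$. The claim follows.

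Start with $b_1=1$. Given $b_j$, take $a_j$ from the claim and put $b_{j+1}=\epsilon(n)a_j$. These numbers do not depend on $i$. Fix $N>N(n)$. For $i$ large enough, $B(x_i,10)$ has covers for all the pairs $(a_1,b_1),\dots,(a_N,b_N)$ at once. This contradicts Theorem~\ref{scales}.
\qed

\begin{thebibliography}{SoWei2}

\bibitem[Ba]{Ba} D. Bakry, {\em \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem[BiCr]{BiCr} R. Bishop and R. Crittenden, {\em Geometry of Manifolds}, Academic Press, 1964.

\bibitem[BBI]{BBI} D. Burago, Yu. Burago and S. Ivanov, {\em A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem[ChCo1]{ChCo1} J. Cheeger and T. Colding, {\em Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

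\bibitem[ChCo2]{ChCo2} J. Cheeger and T. Colding, {\em On the structure of spaces with Ricci curvature bounded below I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem[Co]{Co} T. Colding, {\em Shape of manifolds with positive Ricci curvature}, Invent. Math. 124 (1996), 175--191.

\bibitem[CoNa]{CoNa} T. Colding and A. Naber, {\em Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012), 1173--1229.

\bibitem[Gr1]{Gr1} M. Gromov, {\em Almost flat manifolds}, J. Differential Geom. 13 (1978), 231--241.

\bibitem[Gr2]{Gr2} M. Gromov, {\em Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.

\bibitem[HuTa]{HuTa} S. Huang and S. Taskent, {\em Small fiberwise oscillation of the eigenfunctions of collapsing Einstein manifolds}, arXiv:1910.02580.

\bibitem[KaWi]{KaWi} V. Kapovitch and B. Wilking, {\em Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

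\bibitem[Me]{Me} X. Menguy, {\em Noncollapsing examples with positive Ricci curvature and infinite topological type}, Geom. Funct. Anal. 10 (2000), 600--627.

\bibitem[MoWei]{MoWei} A. Mondino and G. Wei, {\em On the universal cover and the fundamental group of an $\mathrm{RCD}^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019), 211--237.

\bibitem[PaWa]{PaWa} J. Pan and J. Wang, {\em Some topological results of Ricci limit spaces}, arXiv:2103.11344.

\bibitem[Pl]{Pl} G. Perelman, {\em Alexandrov's spaces with curvatures bounded from below II}, preprint, 1991.

\bibitem[ReSt]{ReSt} M.-K. von Renesse and K.-T. Sturm, {\em Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005), 923--940.

\bibitem[SoWei1]{SoWei1} C. Sormani and G. Wei, {\em Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. 353 (2001), 3585--3602.

\bibitem[SoWei2]{SoWei2} C. Sormani and G. Wei, {\em Universal covers for Hausdorff limits of noncompact spaces}, Trans. Amer. Math. Soc. 356 (2004), 1233--1270.

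\bibitem[Sp]{Sp} E. Spanier, {\em Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[St]{St} R. Strichartz, {\em Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem[Wa1]{Wa1} J. Wang, {\em Ricci limit spaces are semi-locally simply connected}, arXiv:2104.02460.

\bibitem[Wa2]{Wa2} J. Wang, {\em $\mathrm{RCD}^*(K,N)$ spaces are semi-locally simply connected}, arXiv:2211.07087.

\end{thebibliography}

\end{document}
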